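\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,setspace}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{corollary}{\bf Corollary}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{example}{\bf Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\ \rule{0.5em}{0.5em}\bigskip}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bv}{{\bf v}}
\newcommand{\tv}{\tilde{\bf v}}
\allowdisplaybreaks

\begin{document}
\title{When does loss aversion equalize tournament prizes?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Optimal tournament prizes are known to become more equal with loss aversion if agents are risk neutral, gain-loss utility is piecewise linear, and loss aversion is moderate. We drop all three restrictions and find the exact limits of this conclusion. Prizes become more equal in the majorization order, in every tournament and at every level of loss aversion, if and only if gain-loss utility is piecewise linear and the reciprocal of marginal utility is concave. Under constant relative risk aversion, the boundary is logarithmic utility. For moderate loss aversion we obtain a weaker condition that is again necessary and sufficient. With any amount of diminishing sensitivity, loss aversion can raise the top prize.
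\end{abstract}

\newpage
\onehalfspacing

\section{Introduction}

This paper identifies the preferences for which stronger loss aversion calls for more equal prizes in a rank-order tournament. As in \citet{Lazear-Rosen:1981}, performance is effort plus noise, and a principal who wants to maximize effort divides a budget among ranks. As in \citet{KR:2006,KR:2007}, an agent compares the prize she receives with the prizes she might have received, and unfavorable comparisons count for more than favorable ones.

Our point of departure is Proposition 2 of \citet{RW:2024}: whatever the noise, it is optimal to give equal prizes to some number of top performers, and that number increases with loss aversion. The result assumes that agents are risk neutral, that gain-loss utility is linear on each side of the reference point, and that the loss aversion parameter $\theta$ is at most one. The first two assumptions make the principal's problem a linear program. They also exclude risk aversion and diminishing sensitivity, both of which belong to the general model of reference-dependent preferences. Without them, optimal schedules can have many distinct prizes, so counting winners no longer measures inequality. We use the majorization (Lorenz) order instead, and say that \emph{equalization} holds if more loss aversion weakly lowers the total paid to the top $r$ ranks for every $r$.

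One would like equalization to hold for all concave utility functions, all gain-loss functions, and all $\theta$. We show that it does not, and we determine exactly when it does. There are two main results.

First, equalization holds in every tournament and for all $\theta\ge0$ if and only if gain-loss utility is piecewise linear and $1/u'$ is concave, where $u$ is the utility of money (Proposition \ref{prop_main}). This contains the comparative statics of \citet{RW:2024}. It extends them to unrestricted loss aversion and to a class of risk averse agents that includes constant relative risk aversion up to and including one.

Second, for $\theta\le1$, concavity of $1/u'$ can be replaced by a weaker integral inequality, which is also necessary (Proposition \ref{prop_moderate}). The inequality involves only utility levels up to the top prize. Under nonincreasing absolute risk aversion, it holds whenever winning the top prize cuts marginal utility by no more than half, and one half is the best possible constant.

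The two ways in which equalization fails are different. Under diminishing sensitivity, missing out on two prizes of half the size hurts more, in total, than missing out on one full prize. Loss aversion can then push money toward the winner (Proposition \ref{prop_sensitivity}). Risk aversion alone never has this effect. With piecewise linear gain-loss utility, the top prize falls with loss aversion for every risk averse agent, and equalization holds whenever the benchmark is loss neutrality or the noise is log-concave (Proposition \ref{prop_any}). What can happen is that the principal raises prizes near the top partly at the expense of the bottom of the ranking. This occurs when the top prize responds too little to finance the change, which is what concavity of $1/u'$ rules out.

\paragraph{Related literature} Apart from \citet{RW:2024}, the closest result is that of \citet{Fu-Wang-Zhu:2021}, who find that loss aversion favors prize sharing in nested Tullock contests. \citet{Mermer:2022} studies prizes for loss averse contestants with private abilities. \citet{RW:2026} allow $\theta>1$ in an all-pay contest without noise and obtain an equalization result for robustly optimal prizes; their agents are risk neutral, with piecewise linear gain-loss utility. They also note that endogenous participation can overturn equalization in noisy tournaments. That channel is absent here.

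For loss neutral agents, \citet{DR:2020} relate optimal prizes to the tails of the noise, and \citet{Fu-Wang-Wu:2021} study risk aversion in nested Tullock contests. \citet{DR:2021} characterize optimal tournament prizes under risk aversion and show that, with separable utility, risk aversion leads to more prize sharing. Our Lemma \ref{lemma_opt} is the counterpart of their characterization for loss averse agents, and uses ironing in the manner of \citet{Myerson:1981}. The curvature of $1/u'$ is a familiar condition in the theory of moral hazard \citep{Rogerson:1985}. The rank-dependent form of choice-acclimating preferences is due to \citet{MR:2016}.

\bigskip

Section \ref{sec:model} describes the model, and Section \ref{sec:equilibrium} derives equilibrium effort and optimal prizes. Section \ref{sec:prizes} treats arbitrary loss aversion and Section \ref{sec:moderate} the range $\theta\le1$. Section \ref{sec:conclusions} concludes. Proofs are in Appendix \ref{app_proofs}.

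\section{The model}
\label{sec:model}

A \emph{tournament} consists of a number $n\ge2$ of identical agents, a budget $V>0$, and a noise distribution $F$ whose density $f$ has bounded variation. Agent $i$ chooses effort $x_i\ge0$ and produces $x_i+\epsilon_i$, where the shocks are independent draws from $F$. Effort costs $c(x_i)$, with $c$ twice differentiable, $c(0)=c'(0)=0$, and $\inf c''>0$. The agent with the $r$-th highest output is paid $v_r$, and the principal selects $\bv$ from
\[
\mathcal V=\Big\{\bv:\ v_1\ge\ldots\ge v_n\ge0,\ \sum_rv_r=V\Big\}.
\]

The utility of money $u$ is continuous on $[0,\infty)$ and twice continuously differentiable on $(0,\infty)$, with $u(0)=0$ and $u'>0$. Agents are either \emph{risk neutral}, $u(v)=v$, or \emph{risk averse}, $u''<0$. We write
\[
\tau(v)=\frac1{u'(v)},\qquad \tau(0)=\lim_{v\downarrow0}\tau(v)\ge0,
\]
for the marginal cost of providing utility.

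Gain-loss utility is $\mu(z)=g(z)$ for $z\ge0$ and $\mu(z)=-\lambda g(-z)$ for $z<0$, where $\lambda\ge1$. The function $g$ is continuous, strictly increasing and concave, differentiable on $(0,\infty)$, and $g(0)=0$. Sensitivity is \emph{constant} if $g$ is linear on the range of $u$, in which case we normalize $g(z)=z$. Otherwise it is \emph{diminishing}.

Expectations are choice-acclimating. Let $w_r=u(v_r)$. An agent whose effort $x$ gives her rank $r$ with probability $p_r$ obtains
\begin{align}
&\sum_rp_rw_r+\eta\sum_{r,s}p_rp_s\mu(w_r-w_s)-c(x)\nonumber\\
&\qquad=\sum_rp_rw_r-\theta\sum_{s<r}p_sp_rg(w_s-w_r)-c(x),\label{utility}
\end{align}
where $\eta>0$ and $\theta=\eta(\lambda-1)\ge0$. \citet{RW:2024} study the case $u(v)=v$, $g(z)=z$, $V=1$, $\theta\le1$.

Schedule $\bv\in\mathcal V$ \emph{majorizes} $\tv\in\mathcal V$, written $\bv\succeq\tv$, if $\sum_{k\le r}v_k\ge\sum_{k\le r}\tilde v_k$ for all $r$. In that case $\tv$ is weakly more equal by every Lorenz-consistent index, such as the Gini coefficient or the variance.

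\section{The equilibrium}
\label{sec:equilibrium}

Let $P_r(\delta)$ be the probability of rank $r$ or better for an agent whose effort exceeds the common effort of her rivals by $\delta$. Then $P_r(0)=r/n$. Put $B_r=P_r'(0)$, $B_0=B_n=0$, and $\beta_r=B_r-B_{r-1}$. For $1\le r\le n-1$, $B_r$ is the mean of $f$ at the $r$-th highest of $n-1$ shocks, that is,
\begin{align}
\label{B_r}
B_r=\mathbb E[\varphi(Q_r)]>0,\qquad \varphi(q):=f(F^{-1}(1-q)).
\end{align}
Here $Q_r\sim{\rm Beta}(r,n-r)$ is the $r$-th smallest of $n-1$ independent uniform variables. Any continuous $\varphi$ of bounded variation that is positive on $(0,1)$ comes from an admissible distribution, namely the one with $F^{-1}(1-q)=\int_q^{1/2}\dd p/\varphi(p)$. Its density is unimodal if $\varphi$ is, and its failure rate at $F^{-1}(1-q)$ is $\varphi(q)/q$.

Differentiating (\ref{utility}) at a symmetric profile gives the marginal benefit of effort $M(\bv,\theta)=R(\bv)+\theta L(\bv)$, where
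\begin{align}
\label{RL}
R(\bv)=\sum_r\beta_rw_r,\qquad L(\bv)=-\frac1n\sum_{s<r}(\beta_s+\beta_r)g(w_s-w_r).
\end{align}
Like \citet{RW:2024}, we assume that participation is assured and that the first-order approach is valid, so that symmetric equilibrium effort solves $c'(x^*)=\max\{M,0\}$.\footnote{\label{fn_foa}It suffices that noise be dispersed enough. The derivative $P_r'$ is bounded by $\sup f$ and is Lipschitz with constant $(n-1)\sup f$ times the total variation of $f$. The benefit in (\ref{utility}) is a quadratic polynomial in the $P_r$. Under $F(t/\sigma)$, its derivative in own effort is therefore Lipschitz with constant $O(\sigma^{-2})$, uniformly over $\mathcal V$ and bounded $\theta$, so utility is strictly concave in effort for large $\sigma$. Rescaling divides $M$ by $\sigma$ and leaves its maximizers unchanged. All our counterexamples thus concern genuine equilibria after rescaling.} A schedule is \emph{optimal at $\theta$} if it maximizes $M(\cdot,\theta)$ on $\mathcal V$.

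We say that \emph{equalization holds on} $\Theta\subseteq[0,\infty)$ if, in every tournament and for all $\theta<\tilde\theta$ in $\Theta$, each schedule optimal at $\theta$ majorizes each schedule optimal at $\tilde\theta$. This is a property of the preferences $(u,g)$.

With constant sensitivity, the last sum in (\ref{utility}) equals $\sum_{r<n}P_r(1-P_r)(w_r-w_{r+1})$. Hence, as in Lemma 1 of \citet{RW:2024},
\begin{align}
\label{M_linear}
M(\bv,\theta)=\sum_{r=1}^{n-1}C_r(w_r-w_{r+1}),\qquad C_r:=m_rB_r,\quad m_r:=1+\theta\Big(\frac{2r}n-1\Big).
\end{align}
Note that $C_0=C_n=0$ and $C_{n-1}>0$, while some $C_r$ may be negative if $\theta>1$. Say that $\bv$ \emph{drops at} $r$ if $v_r>v_{r+1}$, with $v_{n+1}=0$. Let $T_r=\sum_{k\le r}\tau(v_k)>0$, the marginal cost of raising the utility of all top $r$ ranks. For risk averse agents, set $\tau^{-1}(t)=0$ when $t\le\tau(0)$.

\begin{lemma}
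\label{lemma_opt}
Suppose sensitivity is constant.

(i) Schedule $\bv\in\mathcal V$ is optimal if and only if, for some $\kappa>0$,
\begin{align}
\label{KKT}
C_r\le\kappa T_r\ \text{ for } r=1,\ldots,n,\ \text{ with equality if $\bv$ drops at $r$.}
\end{align}
In particular, $v_n=0$.

(ii) For risk averse agents, the optimal schedule is unique and is given by $v_r=\tau^{-1}(\gamma_r/\kappa)$. Here $\gamma_1\ge\ldots\ge\gamma_n=0$ are the increments of the least concave nondecreasing majorant of $(C_0,\ldots,C_n)$, and $\kappa$ is determined by the budget.
\end{lemma}

\section{How optimal prizes respond to loss aversion}
\label{sec:prizes}

Our first main result describes all preferences for which equalization holds without a restriction on loss aversion.

\begin{proposition}
\label{prop_main}
Fix any $\bar\theta>1$. The following are equivalent.

(i) Equalization holds on $[0,\infty)$.

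(ii) Equalization holds on $[0,\bar\theta]$.

(iii) Sensitivity is constant and $1/u'$ is concave.
\end{proposition}

For risk neutral agents $1/u'$ is constant, and the optimal schedules are mixtures of the schedules $\bv^r=(\frac Vr,\ldots,\frac Vr,0,\ldots,0)$ with $r$ maximizing $C_r/r$. Proposition \ref{prop_main} then says that the optimal number of prizes is nondecreasing in $\theta$ on all of $[0,\infty)$. For risk averse agents with a thrice differentiable $u$, concavity of $1/u'$ means that absolute prudence is at least twice absolute risk aversion.

\begin{example}[constant relative risk aversion]
\label{ex_crra}
Let $u'(v)=(\omega+v)^{-\rho}$, where $\omega>0$ is base income and $\rho>0$, and let sensitivity be constant. Equalization holds on $[0,\infty)$ if and only if $\rho\le1$.
\end{example}

To see why (iii) suffices, note that a rise in $\theta$ multiplies the positive coefficients $C_r$ by a factor that increases with $r$. By (\ref{KKT}), the cumulative marginal costs $T_r$ must tilt in the same direction, that is, toward lower ranks. Concavity of $\tau$ converts this statement about marginal costs into one about money.

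The argument uses nothing about the two problems except the monotone ratio of their coefficients, so it applies to other comparisons as well. Suppose $1/u'$ is concave and sensitivity is constant. If one noise distribution has a heavier tail than another, in the sense that $\tilde\varphi/\varphi$ is strictly increasing, then its optimal prizes are more equal at every $\theta$.\footnote{The ratio $\tilde B_r/B_r$ is the mean of $\tilde\varphi/\varphi$ under the density proportional to $\varphi(q)q^{r-1}(1-q)^{n-r-1}$, and these densities are strictly increasing in $r$ in the likelihood ratio order. For risk neutral and loss neutral agents, the effect of heavier tails is due to \citet{DR:2020}.} Similarly, for a rank-dependent agent with probability weighting function $W$, $W'>0$, we have $C_r=W'(r/n)B_r$, and replacing $W$ by $\tilde W$ with $\tilde W'/W'$ strictly increasing makes optimal prizes more equal.

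Constant sensitivity is necessary for any $u$, and even for weak loss aversion.

\begin{proposition}
\label{prop_sensitivity}
Suppose sensitivity is diminishing. There are a tournament and $\tilde\theta\in(0,1)$ such that the optimal schedule at $\theta=0$ is unique and every schedule optimal at $\tilde\theta$ has a strictly larger top prize. The noise can be taken to have a unimodal density and a unimodal failure rate.
\end{proposition}

For risk neutral agents, the proof shows that such a reversal exists whenever $n\ge5$ and
\begin{align}
\label{reversal}
(n-2)\,g(V)<2(n-4)\,g(V/2).
\end{align}
With $g(z)=z^{0.88}$, the estimate of \citet{TK:1992}, this holds for all $n\ge28$.

If sensitivity is constant, a good deal survives without any condition on $1/u'$.

\begin{proposition}
\label{prop_any}
Suppose sensitivity is constant and agents are risk averse. Let $\bv$ and $\tv$ be optimal at $\theta$ and $\tilde\theta>\theta$, respectively.

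(i) The top prize weakly falls: $\tilde v_1\le v_1$. The number of agents who receive it is the largest maximizer of $C_r/r$. It does not depend on $u$ or $V$ and is nondecreasing in $\theta$.

(ii) If $\theta=0$, then $\bv\succeq\tv$.

(iii) If $1/B_r$ is convex in $r\in\{1,\ldots,n-1\}$, then $\bv\succeq\tv$. This is the case if $f$ is log-concave, or if $\varphi(q)$ is proportional to $q^\alpha(1-q)^\nu$ with $\alpha,\nu\ge0$.
\end{proposition}

Part (iii) covers normal and logistic noise, as well as the uniform, Gumbel, Pareto and Burr examples of \citet{RW:2024}. For the last two, $\varphi(q)=q^2$ and $\varphi(q)=2q^{3/2}(1-q)^{1/2}$. Log-concavity cannot be weakened to unimodality plus an increasing failure rate (IFR), because the counterexamples of Lemma \ref{lemma_construct} in the appendix have both properties.

\section{How the answer changes under moderate loss aversion}
\label{sec:moderate}

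Proposition \ref{prop_main} leaves open the range $\theta\le1$, in which the agent's preferences under constant sensitivity respect first-order stochastic dominance. On this range the class of admissible utility functions is larger. For risk averse agents, consider the inequality
\begin{align}
\label{criterion}
\int_0^y\frac{\tau'(z)}{\inf_{0<s\le z}\tau'(s)}\dd z\ \le\ -\frac{u'(y)}{u''(y)},
\end{align}
with the convention $1/0=\infty$. The right-hand side is the risk tolerance $\tau(y)/\tau'(y)$. If $\tau$ is concave, the left-hand side equals $y$ and (\ref{criterion}) holds.

\begin{proposition}
\label{prop_moderate}
For risk averse agents, equalization holds on $[0,1]$ if and only if sensitivity is constant and (\ref{criterion}) holds for all $y>0$. More precisely, let sensitivity be constant.

(i) If $\bv$ and $\tv$ are optimal at $\theta<\tilde\theta\le1$, respectively, and (\ref{criterion}) holds for all $y\in(0,v_1]$, then $\bv\succeq\tv$.

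(ii) If (\ref{criterion}) fails at $y$, there are a tournament with unimodal IFR noise and $0<\theta<\tilde\theta<1$ such that the bottom half of the ranking receives strictly less at $\tilde\theta$ than at $\theta$. The top prize at $\theta$ can be made arbitrarily close to $y$.
\end{proposition}

Thus (\ref{criterion}) says exactly how large the top prize can be before equalization ceases to be guaranteed. It has a simple consequence.

\begin{corollary}
\label{cor_dara}
Suppose sensitivity is constant and agents are risk averse, with nonincreasing absolute risk aversion. If $\bv$ is optimal at $\theta$ and $u'(v_1)\ge\frac12u'(0)$, then $\bv$ majorizes the optimal schedule at every $\tilde\theta\in(\theta,1]$. The constant $\frac12$ cannot be lowered.
\end{corollary}

\begin{example}[thresholds for the top prize]
\label{ex_thresholds}
When $\tau$ is convex, (\ref{criterion}) reads $[\tau(y)-\tau(0)]/\tau'(0)\le\tau(y)/\tau'(y)$. Under constant absolute risk aversion $A$, this is $e^{Ay}\le2$. For the utility of Example \ref{ex_crra} with $\rho>1$, it is $(1+y/\omega)^\rho\le2+y/\omega$, which fails for large $y$. Logarithmic utility is therefore also the boundary for equalization on $[0,1]$. For $\rho=2$, equalization on $[0,1]$ is guaranteed up to a top prize of $\frac{\sqrt5-1}2\,\omega\approx0.62\,\omega$, and not beyond.
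\end{example}

\section{Conclusions}
\label{sec:conclusions}

We characterized the reference-dependent preferences under which loss aversion always makes optimal tournament prizes more equal, both for arbitrary and for moderate loss aversion. The case for prize sharing holds up well against risk aversion. It is valid without qualification when $1/u'$ is concave, and for every risk averse agent when noise is log-concave or the comparison is with loss neutral agents. It does not hold up against diminishing sensitivity, which can lead the principal to reward the winner more.

We have kept the assumptions of assured participation and a valid first-order approach. When noise is too small for the latter, pure strategy equilibria may not exist, and our results do not address prize design in that case.

\newpage
\newpage
\appendix

\section{Proofs}
\label{app_proofs}

Throughout, $\bv$ and $\tv$ are optimal at $\theta<\tilde\theta$, a tilde marks quantities associated with $\tv$, and $\Delta_k=\tilde T_k-T_k$, with $\Delta_0=0$. For risk averse agents, $\psi$ denotes the derivative of $\tau^{-1}$. It is positive and continuous on $(\tau(0),\tau(\infty))$, and $\psi(\tau(y))=1/\tau'(y)$.

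\bigskip

\begin{proof}[Proof of Lemma \ref{lemma_opt}]

\noindent{\bf Part (i)}: Use the variables $d_r=w_r-w_{r+1}\ge0$, $r=1,\ldots,n$, with $w_{n+1}=0$. Consider maximizing $\sum_rC_rd_r$ subject to $\sum_ku^{-1}(\sum_{r\ge k}d_r)\le V$. The constraint function is convex, its derivative in $d_r$ is $T_r$, and the constraint is slack at $d=0$. The Kuhn--Tucker conditions are therefore necessary and sufficient, and they are (\ref{KKT}) with $\kappa\ge0$ and complementary slackness. Since $C_{n-1}>0$, we have $\kappa>0$, so the budget is exhausted. Since $C_n=0<\kappa T_n$, we have $v_n=0$.

\noindent{\bf Part (ii)}: If there were two optimal schedules, the midpoint of their utility vectors would be optimal and, by strict convexity of $u^{-1}$, would leave the budget slack. This proves uniqueness. As $\kappa$ rises from $\gamma_1/\tau(\infty)$, the sum $\sum_r\tau^{-1}(\gamma_r/\kappa)$ falls continuously from infinity toward zero, strictly while it is positive. So exactly one $\kappa$ meets the budget. For the resulting schedule, $\kappa T_r\ge\sum_{k\le r}\gamma_k\ge C_r$. If it drops at $r$, then $\gamma_r>\kappa\tau(0)$, so the first inequality is an equality. Also $\gamma_r>\gamma_{r+1}$, so the majorant has a kink at $r$ and the second inequality is an equality. Thus (\ref{KKT}) holds.
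\end{proof}

The next lemma is the basic comparison of two optimal schedules.

\begin{lemma}
\label{lemma_compare}
Suppose sensitivity is constant. Let $\ell_k=\tilde m_k/\tilde\kappa-m_k/\kappa$, an affine function of $k$.

(i) If $\bv$ drops at $k$, then $m_k>0$ and $\Delta_k\ge\ell_kB_k=\kappa\ell_kT_k/m_k$.

(ii) If $\tv$ drops at $k$, then $m_k>0$, $\Delta_k\le\ell_kB_k$, and $\Delta_k\le\kappa\ell_kT_k/m_k$.

(iii) If $\tv$ drops at $r$, $\bv$ drops at $s>r$, and $\Delta_s\le\Delta_r$, then $\Delta_r<0$.
\end{lemma}

\begin{proof}
In (i), (\ref{KKT}) gives $\kappa T_k=m_kB_k$ and $\tilde\kappa\tilde T_k\ge\tilde m_kB_k$, and the claim follows.

In (ii), it gives $\tilde\kappa\tilde T_k=\tilde m_kB_k$ and $\kappa T_k\ge m_kB_k$, so $\Delta_k\le\ell_kB_k$ and $\tilde m_k>0$. As $m_k$ is a convex combination of $1$ and $\tilde m_k$, it is positive. Hence $\tilde T_k\le\kappa\tilde m_kT_k/(\tilde\kappa m_k)$, which is the last claim.

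For (iii), observe that $(1+\tilde\theta z)/(1+\theta z)$ has derivative $(\tilde\theta-\theta)/(1+\theta z)^2>0$. So $\tilde m_k/m_k$ is strictly increasing on the interval where $m_k>0$, and
\[
1+\frac{\Delta_r}{T_r}\le\frac{\kappa\tilde m_r}{\tilde\kappa m_r}<\frac{\kappa\tilde m_s}{\tilde\kappa m_s}\le1+\frac{\Delta_s}{T_s}.
\]
If $\Delta_r\ge0$, then $\Delta_s\le\Delta_r$ and $T_s\ge T_r$ imply $\Delta_s/T_s\le\Delta_r/T_r$, a contradiction.
\end{proof}

All counterexamples with constant sensitivity come from the following construction.

\begin{lemma}
\label{lemma_construct}
Suppose sensitivity is constant and agents are risk averse. Let $p\ge2$, $\tau(\infty)>t_1>t_2\ge\ldots\ge t_p>\tau(0)$, and $b_1>\ldots>b_p$, with $b_i>t_i$ for $i\ge2$. Assume
\begin{align}
\label{D}
D:=\sum_{i=2}^p\psi(t_i)(b_{i-1}-b_i)-\psi(t_1)b_1>0.
\end{align}
Then there are a tournament with unimodal IFR noise and $0<\theta<\tilde\theta$ such that the bottom half of the ranking receives strictly less at $\tilde\theta$ than at $\theta$. The top prize at $\theta$ can be made arbitrarily close to $\tau^{-1}(t_1)$, and $\tilde\theta$ arbitrarily close to one. If $b_1<t_1$, we can take $\tilde\theta<1$.
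\end{lemma}

\begin{proof}
We first work with a continuum of ranks $z\in[0,Z]$ and then discretize.

\noindent{\bf Step 1: the continuum.} Let $a=t_1/b_1-1>-1$, $z_1=1$, and $b(z)=b_1z$ on $[0,1]$. For $i=2,\ldots,p$ in turn, put $K_i=(z_{i-1}+a)(b_{i-1}-t_i)>0$ and
\[
b(z)=t_i+\frac{K_i}{z+a}\quad\text{on }[z_{i-1},z_i],
\]
where $z_i$ is the point at which this expression falls to $b_i$. Extend the last formula to $[z_p,Z]$, where $Z>2z_p$ is chosen below. Then $b$ is continuous, increasing on $[0,1]$, and decreasing afterwards. Let $t(z)=t_1$ on $(0,1)$, $t(z)=t_i$ on $(z_{i-1},z_i)$, and $t(z)=t_p$ on $(z_p,Z)$.

For small $\delta\ge0$, define $C_\delta(z)=(z+a-\delta)b(z)$. We claim that its least concave majorant has the positive slope
\[
\gamma_\delta(z)=t(z)-\delta b'(z).
\]
On $[0,1]$, $C_\delta$ is convex and its chord has slope $t_1-\delta b_1$. On the $i$-th piece, $i\ge2$,
\[
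C_\delta'(z)=t_i+\frac{\delta K_i}{(z+a)^2}=t_i\Big(1-\frac\delta{z+a}\Big)+\frac{\delta\,b(z)}{z+a}.
\]
The first expression shows that the slope is nonincreasing within each piece. The second shows that it does not jump up between pieces, as long as $\delta<1+a$. At $z=1$ it jumps down for small $\delta$, because $t_2<t_1$. This proves the claim.

Let $v_\delta(z)=\tau^{-1}(\gamma_\delta(z)/\kappa_\delta)$, where $\kappa_0=1$ and $\kappa_\delta$ keeps $\int_0^Zv_\delta$ constant. By the implicit function theorem, the derivative of $\kappa_\delta$ at $\delta=0$ is
\[
\dot\kappa=\frac{-\int_0^Z\psi(t(z))b'(z)\dd z}{\int_0^Z\psi(t(z))t(z)\dd z}
=\frac{D+\psi(t_p)[b_p-b(Z)]}{\int_0^Z\psi(t(z))t(z)\dd z}\ge\frac D{Z\max_it_i\psi(t_i)}.
\]
For $z\ge Z/2$, the derivative of $v_\delta(z)$ at $\delta=0$ is $\psi(t_p)[K_p(z+a)^{-2}-\dot\kappa t_p]$. The first term in brackets is $O(Z^{-2})$, while the second is at least a positive constant times $Z^{-1}$. We can therefore fix a large $Z$, and then a small $\delta^*>0$, such that
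\begin{align}
\label{bottom}
\int_{Z/2}^Zv_{\delta^*}(z)\dd z<\int_{Z/2}^Zv_0(z)\dd z.
\end{align}

\noindent{\bf Step 2: finitely many agents.} Take $n$ even, $V=\frac nZ\int_0^Zv_0$, and noise with $\varphi(q)=b(Zq)$. This $\varphi$ is unimodal and $\varphi(q)/q$ is nonincreasing, so the noise is unimodal and IFR. Put
\[
\theta_\delta=\frac Z{Z+2(a-\delta)},\qquad\theta=\theta_0,\qquad\tilde\theta=\theta_{\delta^*}.
\]
Then $0<\theta<\tilde\theta$, and $\tilde\theta$ is close to one for large $Z$. If $b_1<t_1$, then $a>0$, and choosing $\delta^*<a$ gives $\tilde\theta<1$.

Fix $\delta\in\{0,\delta^*\}$ and let $y_r=Zr/n$. At $\theta_\delta$, the coefficient $C_r$ is a positive constant times $(y_r+a-\delta)B_r$. Let $\gamma^n(z)$ be the slope of the least concave nondecreasing majorant of the points $(y_r,(y_r+a-\delta)B_r)$, $0\le r\le n$. By Lemma \ref{lemma_opt}(ii), the optimal prize $v_r$ is the value on $(y_{r-1},y_r)$ of $v^n(z)=\tau^{-1}(\gamma^n(z)/\kappa^n)$, where $\kappa^n$ solves $\int_0^Zv^n=\int_0^Zv_0$.

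The variable $Q_r$ has mean $r/n$ and variance at most $1/(4n)$, and $\varphi$ is uniformly continuous. So $B_r-b(y_r)\to0$ uniformly over $r\le n-1$, and the majorants converge uniformly to that of $C_\delta$. Slopes of convergent concave functions converge wherever the limit is differentiable, so $\gamma^n\to\gamma_\delta$ outside a finite set.

The largest slope also converges. Indeed, $\varphi(q)\le b_1Zq$ gives $B_r\le b_1y_r$, so the ratio $(y_r+a-\delta)B_r/y_r$ is at most $t_1-\delta b_1=\gamma_\delta(0+)$ when $y_r\le1$. When $y_r\ge1$, it is at most $C_\delta(y_r)/y_r+o(1)\le\gamma_\delta(0+)+o(1)$. Hence $\gamma^n(0+)\to\gamma_\delta(0+)$.

By bounded convergence, $\int_0^Z\tau^{-1}(\gamma^n/\kappa)\to\int_0^Z\tau^{-1}(\gamma_\delta/\kappa)$ for every $\kappa$ near $\kappa_\delta$. The limit is strictly decreasing in $\kappa$, so $\kappa^n\to\kappa_\delta$. It follows that $v^n\to v_\delta$ boundedly outside a finite set, and that the top prize tends to $v_\delta(0+)$, which equals $\tau^{-1}(t_1)$ for $\delta=0$. The bottom half receives $\frac nZ\int_{Z/2}^Zv^n$, so (\ref{bottom}) gives the result for large $n$.
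\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_main}]
Clearly (i) implies (ii).

\noindent{\bf (iii) implies (i)}: We use a version of the Tomi\'c--Weyl inequality \citep[see][Chapter 4]{MOA:2011}. If $y_1\ge\ldots\ge y_p>0$, all $z_i\ge0$, and $\sum_{i=k}^p(y_i-z_i)\ge0$ for every $k$, then
\begin{align}
\label{TW}
\sum_i[\tau(y_i)-\tau(z_i)]\ge\sum_i\tau'(y_i)(y_i-z_i)\ge0.
\end{align}
The first step is concavity. The second is summation by parts, since $\tau'(y_i)$ is nonnegative and nondecreasing in $i$.

Let $S_k=\sum_{i\le k}(\tilde v_i-v_i)$, so that $S_0=S_n=0$, and suppose $\max_kS_k>0$. Let $r$ be the smallest maximizer of $S_k$, and let $s$ be the smallest minimizer of $S_k$ over $\{r,\ldots,n\}$. Then $1\le r<s$ and
\begin{align}
\label{tails}
\sum_{i=k}^r(\tilde v_i-v_i)>0\ \text{ for }k\le r,\qquad\sum_{i=k}^s(v_i-\tilde v_i)>0\ \text{ for }r<k\le s.
\end{align}
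In particular, $\tilde v_r>v_r$ and $v_s>\tilde v_s$, and $s<n$ because $v_n=0$. The choice of $r$ and $s$ also gives $\tilde v_{r+1}\le v_{r+1}$ and $\tilde v_{s+1}\ge v_{s+1}$. So $\tv$ drops at $r$ and $\bv$ drops at $s$. Applying (\ref{TW}) to the two sets of inequalities in (\ref{tails}) gives $\Delta_r\ge0$ and $\Delta_s\le\Delta_r$. This contradicts Lemma \ref{lemma_compare}(iii).

\noindent{\bf (ii) implies (iii)}: Sensitivity must be constant by Proposition \ref{prop_sensitivity}, which is proved independently below. If $\tau$ is not concave, agents are risk averse and there are $t_1>t_2$ with $\psi(t_1)<\psi(t_2)$. Take $p=2$ and $b_2=t_2+1$. Then $D=[\psi(t_2)-\psi(t_1)]b_1-\psi(t_2)b_2$ is positive for large $b_1$, and Lemma \ref{lemma_construct} gives a violation of equalization with $\tilde\theta<\bar\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_sensitivity}]
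For $\varphi(q)=q^\alpha(1-q)^\nu$, evaluating the beta integrals in (\ref{B_r}) gives
\begin{align}
\label{ratio}
\frac{B_{r+1}}{B_r}=\frac{r+\alpha}r\cdot\frac{n-1-r}{n-1-r+\nu},\qquad1\le r\le n-2.
\end{align}
Given $n\ge5$, $\zeta\in(0,2)$ and $\alpha\ge3$, take $\nu=(n-2)(\alpha-\zeta)/(1+\zeta)$. The density and the failure rate are then unimodal, and
\begin{align}
\label{family}
\beta_2=\zeta\beta_1,\qquad\frac{B_{r+1}}{B_r}\le\frac{(r+\alpha)(1+\zeta)}{r(1+\alpha)}\quad\text{for }1\le r\le n-1.
\end{align}
Since $M$ is continuous and $\mathcal V$ is compact, limits of optimal schedules as $\theta\to0$ are optimal at $\theta=0$. At $\theta=0$ the function $g$ plays no role, so Lemma \ref{lemma_opt} applies.

\noindent{\bf Risk neutral agents}: Choose $V$ such that $g$ is not linear on $[0,V]$. Then $g(V)<2g(V/2)$, and (\ref{reversal}) holds for some $n\ge5$. Take $\alpha=3$ and $\zeta=1$. By (\ref{family}), $B_1=B_2/2>B_r/r$ for $r\ge3$, so the maximizers of $R$ form the segment from $\bv^1$ to $\bv^2$. From (\ref{RL}), $L(\bv^r)=(2r/n-1)B_rg(V/r)$, so (\ref{reversal}) says that $L(\bv^1)>L(\bv^2)$.

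Let $\mathcal K=\{\bv\in\mathcal V:v_1\le V/2\}$. We claim that, for all small $\theta>0$,
\begin{align}
\label{strict}
\max_{\bv\in\mathcal K}M(\bv,\theta)<M(\bv^1,\theta).
\end{align}
Otherwise there are $\theta\to0$ and $\bv^\theta\in\mathcal K$ with $M(\bv^\theta,\theta)\ge M(\bv^1,\theta)$. Every limit point of $\bv^\theta$ maximizes $R$ and lies in $\mathcal K$, so it equals $\bv^2$. But $R(\bv^\theta)\le R(\bv^1)$ forces $L(\bv^\theta)\ge L(\bv^1)$, which contradicts $L(\bv^2)<L(\bv^1)$.

Fix $\tilde\theta\in(0,1)$ satisfying (\ref{strict}) and raise $\zeta$ slightly above one. By continuity, (\ref{strict}) still holds at $\tilde\theta$, while $\bv^2$ becomes the only optimum at $\theta=0$.

\noindent{\bf Risk averse agents}: Choose $y_1>y_2>0$ with $g'(u(y_1))<g'(u(y_2))$. Let $V=y_1+y_2$, $\zeta=u'(y_1)/u'(y_2)<1$, and $\alpha>\max\{3,2\zeta/(1-\zeta)\}$. By (\ref{family}), $\beta_r<0$ for $r\ge3$. The schedule ${\bf y}=(y_1,y_2,0,\ldots,0)$ satisfies (\ref{KKT}) at $\theta=0$ with $\kappa=\beta_1u'(y_1)=\beta_2u'(y_2)$, so it is the unique optimum there.

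For $k=1,2$, let $\Lambda_k=\beta_k^{-1}\partial L/\partial w_k$ evaluated at ${\bf y}$. With $w_k=u(y_k)$, (\ref{RL}) gives
\begin{align*}
-n\beta_1\Lambda_1&=[(n-2)\beta_1-B_2]\,g'(w_1)+B_2\,g'(w_1-w_2),\\
-n\beta_2\Lambda_2&=[(n-2)\beta_2-B_2]\,g'(w_2)-B_2\,g'(w_1-w_2).
\end{align*}
The ratios $B_2/\beta_k$ do not depend on $n$, so $\Lambda_k=-g'(u(y_k))+O(1/n)$. Fix $n$ such that $\Lambda_1>\Lambda_2$.

Now let $\theta\to0$ and let $\bv$ be any optimal schedule at $\theta$, so that $\bv\to{\bf y}$. We first show that $v_3=o(\theta)$. Transfer all prizes of ranks $r\ge3$ to rank one. This raises $R$ by at least $|\beta_3|w_3$. By subadditivity of $u$, it changes each difference $w_s-w_r$ by at most $nw_3$. By subadditivity of $g$, it therefore changes $L$ by at most $Kg(nw_3)$, where $K$ does not depend on $\theta$. Optimality requires $|\beta_3|w_3\le\theta Kg(nw_3)$. Since $w_3\to0$, we get $w_3=o(\theta)$, and so $v_3\le w_3/u'(V)=o(\theta)$.

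For small $\theta$ we have $v_1>v_2>v_3$, so small transfers between the first two prizes are feasible in both directions. As $g'$ is continuous on $(0,\infty)$, the first-order condition for such a transfer gives
\[
\frac{\beta_1u'(v_1)}{\beta_2u'(v_2)}=\frac{1+\theta\Lambda_2+o(\theta)}{1+\theta\Lambda_1+o(\theta)}=1-\theta(\Lambda_1-\Lambda_2)+o(\theta).
\]
If $v_1\le y_1$, then $v_2\ge y_2-o(\theta)$ and the left-hand side is at least $1-o(\theta)$. This is impossible for small $\theta$. Hence every optimal schedule has $v_1>y_1$ once $\theta>0$ is small enough.
\end{proof}

Say that there is a \emph{reversal} if $\tilde v_k>v_k$ and $\tilde v_i<v_i$ for some $k<i$. The two schedules have the same total, so $\bv\succeq\tv$ if there is no reversal.

\begin{lemma}
\label{lemma_cross}
Suppose sensitivity is constant and agents are risk averse. Then $\tilde v_1\le v_1$. Moreover, there is no reversal if either (a) $\theta/\kappa\le\tilde\theta/\tilde\kappa$, or (b) $1/B_r$ is convex in $r$.
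\end{lemma}

\begin{proof}
Suppose there is a reversal, and define four ranks as follows:
\begin{itemize}
\item $i$ is the first rank with $\tilde v_i<v_i$ that is preceded by a rank with $\tilde v_k>v_k$;
\item $r$ is the last rank before $i$ with $\tilde v_r>v_r$;
\item $j$ is the last rank before $r$ with $\tilde v_j\le v_j$, or $j=0$ if there is none;
\item $s$ is the largest rank such that $\tilde v_k<v_k$ for all $i\le k\le s$, so that $s<n$.
\end{itemize}
The inequalities $\tilde v_r>v_r\ge v_{r+1}\ge\tilde v_{r+1}$ show that $\tv$ drops at $r$. In the same way, $\bv$ drops at $s$, and at $j$ if $j\ge1$. Since $\tau$ is strictly increasing, $\Delta_j<\Delta_r$ and $\Delta_s<\Delta_r$. By Lemma \ref{lemma_compare}(iii), $e:=-\Delta_r>0$. Thus $j\ge1$ and
\begin{align}
\label{peak}
\Delta_j<-e,\qquad\Delta_r=-e,\qquad\Delta_s<-e.
\end{align}

If $\tilde v_1>v_1$, the budget forces a reversal, and the choice of $i$ gives $\tilde v_k\ge v_k$ for all $k<i$. Then $\Delta_r>0$, a contradiction. This proves the first claim.

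Under (a), $\ell_k$ is nondecreasing in $k$. By Lemma \ref{lemma_compare}(i) and (\ref{peak}), $\ell_s<0$ and $m_j>0$. So $\ell_k<0<m_k$ on $\{j,\ldots,s\}$. On this set, $m_k/|\ell_k|$ is the product of two positive, nondecreasing, convex functions, and hence is convex. As $T_k$ is concave, so is $T_k-em_k/(\kappa|\ell_k|)$. By Lemma \ref{lemma_compare}(i)--(ii) and (\ref{peak}), this function is positive at $j$ and $s$ and nonpositive at $r$, which is impossible.

Under (b), $\ell_k+e/B_k$ is convex. By the same inequalities, it is negative at $j$ and $s$ and nonnegative at $r$, which is again impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_any}]

\noindent{\bf Part (i)}: The first claim is in Lemma \ref{lemma_cross}. By Lemma \ref{lemma_opt}(ii), $v_r=v_1$ if and only if $\gamma_r=\gamma_1$, and the last such $r$ is the largest maximizer of $C_r/r$. Call it $s$ at $\theta$ and $r$ at $\tilde\theta$, and suppose $r<s$. By Lemma \ref{lemma_compare}(ii) and its proof, $m_r$ and $\tilde m_r$ are positive. Then $C_s/s\ge C_r/r>0$ and $\tilde m_s/m_s>\tilde m_r/m_r>0$ imply $\tilde C_s/s>\tilde C_r/r$, a contradiction.

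\noindent{\bf Part (ii)}: Condition (a) of Lemma \ref{lemma_cross} holds when $\theta=0$.

\noindent{\bf Part (iii)}: The first claim is case (b) of Lemma \ref{lemma_cross}. If $f$ is log-concave, then $\varphi$ is concave, because its slope is $-f'/f$ evaluated at $F^{-1}(1-q)$. For $2\le r\le n-2$, concavity gives
\[
\varphi(Q_{r-1})+\varphi(Q_{r+1})\le\varphi(Q_r)+\varphi(Q_{r-1}+Q_{r+1}-Q_r).
\]
Uniform spacings are exchangeable, so $Q_{r-1}+Q_{r+1}-Q_r$ is distributed as $Q_r$. Taking expectations shows that $B_r$ is concave, and hence $1/B_r$ is convex. If $\varphi$ is proportional to $q^\alpha(1-q)^\nu$, the ratio (\ref{ratio}) is nonincreasing in $r$, so $1/B_r$ is log-convex and therefore convex.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_moderate}]
The equivalence follows from parts (i) and (ii) and Proposition \ref{prop_sensitivity}. Let $\Psi(b)=\sup\{\psi(t):\tau(0)<t\le b\}$, with $\Psi(b)=0$ for $b\le\tau(0)$. This function is nondecreasing. Substituting $b=\tau(z)$ and $t=\tau(y)$ turns (\ref{criterion}) into
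\begin{align}
\label{criterion2}
\int_0^t\Psi(b)\dd b\le t\psi(t).
\end{align}

\noindent{\bf Part (i)}: By Proposition \ref{prop_any}(ii), we may assume $\theta>0$. We verify condition (a) of Lemma \ref{lemma_cross}. Write $m_k=\frac{2\theta}n(k+a_0)$, where $a_0=\frac{n(1-\theta)}{2\theta}$, and define $\tilde a\in[0,a_0)$ likewise from $\tilde\theta$. Let $\xi=\frac{n\kappa}{2\theta}$ and $\tilde\xi=\frac{n\tilde\kappa}{2\tilde\theta}$. We must show that $\tilde\xi\le\xi$.

For $a\in[\tilde a,a_0]$, let $\gamma_k(a)$ be the increments of the least concave nondecreasing majorant of the sequence $(k+a)B_k$. Holding $\xi$ fixed, put
\[
H(a)=\sum_k\tau^{-1}(\gamma_k(a)/\xi).
\]
Since $\gamma_1(a)\le\gamma_1(a_0)$, every term is at most $v_1$. Also $H(a_0)=V$. It suffices to show that $H$ is nondecreasing: then $H(\tilde a)\le V$, and since total prizes are decreasing in the multiplier, $\tilde\xi\le\xi$.

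Each $\gamma_k(a)$ is continuous and piecewise affine in $a$. So $H$ is continuous, and $[\tilde a,a_0]$ splits into finitely many intervals on whose interiors the schedule $\tau^{-1}(\gamma_k(a)/\xi)$ drops at fixed ranks $k_1<\ldots<k_p$. If it has no drops, $H$ is zero on that interval. Otherwise, set $k_0=0$ and $b_i=B_{k_i}/\xi$, so that $b_0=0$. The prize at ranks $k_{i-1}<k\le k_i$ is $\tau^{-1}(t_i)$, where $\tau(v_1)\ge t_1>\ldots>t_p>\tau(0)$ and
\begin{align}
\label{average}
(k_i+a)b_i=(k_{i-1}+a)b_{i-1}+(k_i-k_{i-1})t_i.
\end{align}
Differentiating in $a$, with the $b_i$ constant, gives
\[
H'(a)=\sum_{i=1}^p\psi(t_i)(b_i-b_{i-1}).
\]

Since $a>0$, (\ref{average}) makes $b_i$ a weighted average of $b_{i-1}$ and $t_i$ with positive weights. If $t_i\le b_{i-1}$, then $t_{i+1}<t_i\le b_i$, so this inequality persists for all later indices. Let $h\ge1$ be the last index with $t_h>b_{h-1}$. The $b_i$ increase up to $b_h$ and are nonincreasing afterwards, and
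\[
t_i\ge b_h\ \text{ for }i\le h,\qquad t_i\le b_i\ \text{ for }i>h.
\]
For $i\le h$, (\ref{criterion2}) and the monotonicity of $\Psi$ give $\psi(t_i)\ge\frac1{t_i}\int_0^{t_i}\Psi\ge\frac1{b_h}\int_0^{b_h}\Psi$. For $i>h$, we have $\psi(t_i)\le\Psi(b)$ for all $b\in[b_i,b_{i-1}]$. Therefore
\[
H'(a)\ge\int_0^{b_h}\Psi(b)\dd b-\int_{b_p}^{b_h}\Psi(b)\dd b\ge0.
\]

\noindent{\bf Part (ii)}: Let $t_1=\tau(y)$. Since (\ref{criterion2}) fails at $t_1$, there is $b_1\in(\tau(0),t_1)$ with $\int_0^{b_1}\Psi>t_1\psi(t_1)>b_1\psi(t_1)$. Approximating the integral by a lower Riemann sum, we find $b_1>b_2>\ldots>b_p>\tau(0)$ with
\[
\sum_{i=2}^p\Psi(b_i)(b_{i-1}-b_i)>b_1\psi(t_1).
\]
For small $\delta>0$ and $i\ge2$, let $t_i$ be the smallest maximizer of $\psi$ on $[\tau(0)+\delta,\,b_i-\delta]$. These intervals have a common left endpoint and shrink with $i$, so $t_1>t_2\ge\ldots\ge t_p$. Also $t_i<b_i$, and $\psi(t_i)\to\Psi(b_i)$ as $\delta\to0$, whether or not $\Psi(b_i)$ is finite. So (\ref{D}) holds for small $\delta$, and Lemma \ref{lemma_construct} applies with $b_1<t_1$.
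\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_dara}]
Let $0<y\le v_1$ and $t=\tau(y)$, so that $\tau(0)<t\le2\tau(0)$. Risk tolerance $t\psi(t)$ is nondecreasing, so $\Psi(b)\le t\psi(t)/\tau(0)$ for $b\le t$. Hence
\[
\int_0^t\Psi(b)\dd b\le\frac{t-\tau(0)}{\tau(0)}\,t\psi(t)\le t\psi(t),
\]
and Proposition \ref{prop_moderate}(i) applies. Under constant absolute risk aversion, Example \ref{ex_thresholds} shows that (\ref{criterion}) fails as soon as $u'(y)<\frac12u'(0)$. By Proposition \ref{prop_moderate}(ii), no smaller constant works.
\end{proof}

\end{document}
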